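\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\eps}{\varepsilon}
\newcommand{\code}[1]{\ulcorner #1\urcorner}
\DeclareMathOperator{\row}{row}
\DeclareMathOperator{\col}{col}
\DeclareMathOperator{\side}{side}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\acl}{acl}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Th}{Th}

\title{The Probabilistic Universal Graph Conjecture Holds\\ for Finitely Defined Classes}
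\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Harms, Wild, and Zamaraev conjectured that a hereditary graph class has a constant-size
probabilistic universal graph (equivalently, a constant-cost randomized protocol for adjacency) if
and only if it is stable and has at most factorial speed. The conjecture is false in general. We
prove that it is true for every class defined by finitely many forbidden induced subgraphs.

This follows from a dichotomy. In a stable, finitely defined class, either adjacency can be decided
with a constant number of \textsc{Equality} queries, or the class has $2^{n^{1+\Omega(1)}}$ graphs
on $n$ vertices. We draw three further conclusions. (1) The implicit graph conjecture holds for
stable, finitely defined classes. (2) \textsc{Equality}, which is not complete for constant-cost
communication, is complete for its finitely defined problems. (3) An algorithm can decide, from the
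list of forbidden graphs, whether the class has constant cost. For bipartite graphs, the condition
is that the list contains a forest, the bipartite complement of a forest, and a chain graph.
\end{abstract}

\section{Introduction}

A communication problem has \emph{constant cost} if it has a public-coin randomized protocol whose
cost does not grow with the input. The systematic study of these problems was begun by Harms, Wild,
and Zamaraev \cite{HWZ25} and by Hambardzumyan, Hatami, and Hatami \cite{HHH23}. The first of these
papers identifies constant-cost problems with the hereditary graph classes that have a constant-size
\emph{probabilistic universal graph (PUG)}, and finds two necessary conditions. The class must be
\emph{stable}: it cannot contain arbitrarily large instances of \textsc{Greater-Than}. And its
\emph{speed}, the number of its graphs on the vertex set $[n]$, must be at most
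\emph{factorial}, that is, $2^{O(n\log n)}$.

The \emph{PUG conjecture} asserted that these two conditions are also sufficient. It is the
probabilistic counterpart of the \emph{implicit graph conjecture} \cite{KNR92}, which asserted that
factorial speed is sufficient for $O(\log n)$-bit adjacency labels. Both are false
\cite{HHH22,HH22}, and no structural characterization has taken their place.

A hereditary class is specified by its forbidden induced subgraphs, and it is \emph{finitely
defined} if finitely many suffice. In communication terms, these are the problems given by a finite
list of forbidden submatrices. For such classes we answer three questions, which refine those of
\cite{HWZ25}.

\medskip\noindent\textbf{Question A.} Which finitely defined classes have constant cost? We show
that the PUG conjecture gives the right answer.

\medskip\noindent\textbf{Question B.} What kinds of protocols do these classes need? We show that
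\textsc{Equality} queries always suffice.

\medskip\noindent\textbf{Question C.} Can the answer be read off the list of forbidden graphs? We
give an algorithm, and an explicit criterion in the bipartite case.

\subsection{Communication Complexity}

\subsubsection*{Question A. Which finitely defined classes have constant cost?}

\begin{theorem}[Section~\ref{sec:A}]\label{thm:main}
For a finitely defined class $\cF$, the following are equivalent:
\begin{enumerate}
\item adjacency in $\cF$ has constant cost, that is, $\cF$ has a constant-size PUG;
\item $\cF$ is stable and has at most factorial speed;
\item $\cF$ has a constant-size equality-based labeling scheme, that is, adjacency in $\cF$ reduces
to \textsc{Equality}.
\end{enumerate}
\end{theorem}

In \cite{HWZ25}, the equivalence of (1) and (2) is proved for the subclasses of each factorial class
of bipartite graphs with \emph{one} forbidden graph. That proof uses the classification of these
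classes \cite{All09,LZ17} and a separate argument for each of three cases. The following corollary
allows any finite list and any graphs.

\begin{corollary}\label{cor:sub}
Let $\cF$ be a finitely defined class of speed at most $2^{n^{1+o(1)}}$. A hereditary subclass of
$\cF$ has a constant-size PUG if and only if it is stable.
\end{corollary}

\subsubsection*{Question B. What kinds of protocols are needed?}

The $1$-\textsc{Hamming Distance} problem has constant cost and does not reduce to \textsc{Equality}
\cite{HWZ25,HHH23}. In fact no constant-cost problem is complete \cite{FHHH24}. By
Theorem~\ref{thm:main}, neither phenomenon occurs among finitely defined problems.

We prove Theorem~\ref{thm:main} for \emph{structures}, in which every ordered pair of vertices has
one of finitely many colors. In this generality it has a converse, which characterizes the
reach of \textsc{Equality} without mentioning oracles.

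\begin{theorem}[Informal; see Theorem~\ref{thm:recolor}]
A problem reduces to \textsc{Equality} if and only if, after recording finitely many extra colors on
its entries, it is contained in a finitely defined constant-cost problem.
\end{theorem}

\subsubsection*{Question C. Can the answer be read off the forbidden graphs?}

\begin{theorem}[Section~\ref{sec:C}]\label{thm:alg}
There is an algorithm that, given a finite list of forbidden induced subgraphs, decides whether the
class it defines has a constant-size PUG.
\end{theorem}

A \emph{chain graph} is a bipartite graph in which the neighborhoods on one side are nested.

\begin{theorem}[Section~\ref{sec:C}]\label{thm:bip}
Let $\cH$ be a finite set of colored bipartite graphs. The class of $\cH$-free bipartite graphs has
a constant-size PUG if and only if $\cH$ contains a forest, the bipartite complement of a forest,
and a chain graph.
\end{theorem}

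\subsection{Implicit Graph Representations}

Theorem~\ref{thm:main} comes from a gap that appears simultaneously in speed, label size, and
communication cost. In particular, the implicit graph conjecture is true for stable, finitely
defined classes.

\begin{theorem}[Section~\ref{sec:A}]\label{thm:gap}
A stable, finitely defined class $\cF$ satisfies exactly one of the following.
\begin{enumerate}
\item $\cF$ has a constant-size equality-based labeling scheme, with a polynomial-time encoder.
Hence it has $O(\log n)$-bit adjacency labels and at most factorial speed.
\item For some $c>0$ and all large $n$, $\cF$ has speed at least $2^{n^{1+c}}$ and needs adjacency
labels of at least $n^c$ bits. The randomized cost of adjacency is $\Theta(\log n)$.
\end{enumerate}
\end{theorem}

The main step is a structure theorem for \emph{all} stable hereditary classes. A \emph{tree rule}
turns a tree into a graph on the same vertices. It decides adjacency from the distance between two
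vertices and the sides of the bipartition on which they lie, and it keeps the original edges
recognizable.

\begin{theorem}[Informal; see Theorem~\ref{thm:structure}]
Every stable hereditary class either has a constant-size equality-based labeling scheme, or contains
the images of all trees under some tree rule.
\end{theorem}

Finitely many forbidden graphs cannot tell a tree from a graph of large girth. So a finitely defined
class that contains the images of all trees also contains the images of all bipartite graphs of large
girth, and there are $2^{n^{1+\Omega(1)}}$ of those. It is essential here that the rule does not
refer to a root, since a graph with cycles has no consistent notion of parent.

\paragraph{Proof idea.}
We pass to an infinite limit of the class and fix two vertices $a,b$. Starting with the neighborhood
of $a$, we repeatedly replace the current set by its typical image under the symmetries that fix $b$,
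then under those that fix $a$, and so on. By stability, this process stops after boundedly many
steps, at a set that each of $a$ and $b$ determines up to finitely many choices. If this set
predicts the adjacency of $a$ and $b$ wrongly, then the intermediate sets give a tree rule. If it is
right for every pair, then each vertex can store a bounded list of sets, and two vertices can find
the relevant common set by \textsc{Equality} queries.

\subsection{Related Work}

\paragraph{Excluding a forest.}
The closest earlier results give equality-based schemes for stable classes that exclude a specific
forest and its bipartite complement. Besides the cases in \cite{HWZ25}, these are the subdivided
stars, due to Harms and Zamaraev \cite{HZ24}, and the paths, due to Ossona de Mendez, Pilipczuk, and
Siebertz \cite{OPS25}; see \cite{ABHSZ26} for a recent account. Theorem~\ref{thm:bip} covers every
forest. Allen \cite{All09} showed that excluding a forest and a complement of a forest is necessary
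for a finitely defined bipartite class to be factorial, and Lozin and Zamaraev \cite{LZ17}
conjectured that it is sufficient. Theorem~\ref{thm:bip} confirms this for stable classes. An earlier
decidability result for finitely defined classes concerns the Bell number threshold \cite{ACFL16}.

\paragraph{Model theory.}
The tools in Section~\ref{sec:proj} are standard local stability theory \cite{She90,Pil96}, in the
dynamical form that links it to weakly almost periodic functions \cite{BT16}. We include their short
proofs. Alternating projections go back to von Neumann, and were used in model theory by Chevalier
and Hrushovski \cite{CH21}. Our dichotomy is modeled on the one between one-based stable theories
and pseudoplanes \cite{HP87,Pil96}; see \cite{CS26} for other combinatorial uses of one-basedness.
That theory assumes that all formulas are stable, whereas we may assume this only of the edge
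relation. The prediction made by our decoder is that of Littlestone's Standard Optimal Algorithm
\cite{Lit88}.

\paragraph{What is not proved.}
We do not characterize constant cost for arbitrary hereditary classes. We also say nothing about the
adjacency labels of unstable, finitely defined classes. Finally, our labeling scheme is obtained by
compactness, and we give no explicit bound on its size.

\subsection{Organization}
\begin{description}
\item[Section~\ref{sec:prelim}: Preliminaries.] Structures, stability, labeling schemes, and the
model theory we use.
\item[Section~\ref{sec:rules}: Tree rules.] The obstruction, and why it forces large speed.
\item[Section~\ref{sec:structure}: The structure theorem.] Every stable class has a tree rule or an
equality-based scheme.
\item[Sections~\ref{sec:A}--\ref{sec:C}: Questions A--C.] Proofs of the results stated above.
\end{description}

\section{Preliminaries}\label{sec:prelim}

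\subsection{Structures, Classes, and Stability}

Fix a finite set $\Sigma$, divided into \emph{loop colors} and \emph{pair colors}. A
\emph{structure} is a set $V$ with a map $\chi:V\times V\to\Sigma$ such that $\chi(x,y)$ is a loop
color exactly when $x=y$. A graph is a symmetric structure with one loop color and the pair colors
``edge'' and ``non-edge''. A colored bipartite graph has two loop colors, which name its parts.

A \emph{class} $\cF$ is a set of finite structures closed under isomorphism. All our classes are
\emph{hereditary}, that is, closed under induced substructures. We write $\cF_n$ for the members with
vertex set $[n]$. The class is \emph{$k$-local} if it contains every finite structure whose
substructures on at most $k$ vertices all lie in $\cF$. A class is finitely defined if and only if it
is $k$-local for some $k$.

A \emph{ladder} of length $\ell$ consists of vertices $a_1,\dots,a_\ell,b_1,\dots,b_\ell$ and a color
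$\sigma$ such that $\chi(a_i,b_j)=\sigma$ if and only if $i\le j$. A class is \emph{stable} if its
ladders have bounded length. For graphs this agrees with the bounded chain number of \cite{HWZ25}:
pass to a subsequence in which the $a_i$ and $b_j$ are all different, and reverse it if $\sigma$ is
``non-edge''.

\begin{definition}[Littlestone dimension]
For $D\subseteq V$, let $D[z,\sigma]=\{x\in D:\chi(x,z)=\sigma\}$. Put $\dim\emptyset=-1$, and
$\dim D\ge0$ if $D\neq\emptyset$. Put $\dim D\ge j+1$ if there are $z\in V$ and colors
$\sigma\ne\tau$ with $\dim D[z,\sigma]\ge j$ and $\dim D[z,\tau]\ge j$.
\end{definition}

The inequality $\dim D\ge j$ is witnessed by $2^j$ elements of $D$ and fewer than $2^j$ test vertices
$z$, so it is a first-order statement about $D$. If $0\le\dim D<\infty$, then for each $z$ at most
one color $\sigma$ has $\dim D[z,\sigma]=\dim D$.

\begin{fact}[{\cite[Theorem II.2.2]{She90}; \cite[Section 6.7]{Hod93}}]\label{fact:dim}
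For every stable class $\cF$ there is $d\ge1$ such that $\dim V\le d$ for all $(V,\chi)\in\cF$, and
also for the transposed structures $(x,y)\mapsto\chi(y,x)$.
\end{fact}

We call such a $d$ a \emph{dimension bound} for $\cF$. The references treat one color at a time. This
suffices, because a deep enough witness tree contains a deep subtree in which all nodes split on the
same color $\sigma$.

\subsection{Protocols and Labeling Schemes}

In the communication problem for $\cF$, both players know a structure in $\cF_n$. They hold vertices
$x$ and $y$ and must find $\chi(x,y)$ with probability at least $2/3$. A \emph{labeling scheme} gives
each vertex a string, so that one fixed decoder computes $\chi(x,y)$ from the strings of $x$ and $y$.

A constant-size \emph{equality-based} scheme gives each vertex $O(1)$ bits and $O(1)$ integers, called
\emph{codes}. The decoder sees the bits of $x$ and $y$, and is told which codes of $x$ are equal to
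which codes of $y$. We call a class \emph{equality-based} if it has such a scheme.

The following facts are proved for graphs in \cite[Sections 2 and 3]{HWZ25}. They extend to
structures by treating each color separately.

\begin{fact}\label{fact:hwz}
Let $\cF$ be a hereditary class.
\begin{enumerate}
\item $\cF$ has constant cost if and only if it has a constant-size PUG.
\item $\cF$ is equality-based if and only if its problem reduces to \textsc{Equality}. In that case
it has constant cost.
\item A protocol of cost $t(n)$ gives labels of $O(2^{t(n)}\log n)$ bits, and labels of $b(n)$ bits
give $|\cF_n|\le2^{n\,b(n)}$.
\item If $\cF$ has constant cost, then it is stable and has at most factorial speed.
\end{enumerate}
\end{fact}

\subsection{Model Theory}\label{sec:mt}

All of the following is textbook material \cite{Hod93,Pil96}. Let $\Th(\cF)$ be the first-order
theory saying that every finite substructure lies in $\cF$. Every infinite model of it has an
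elementary extension $M$ that is $\aleph_1$-saturated and strongly $\aleph_1$-homogeneous. We call
such an $M$ a \emph{monster model}.

Every definable set $D$ has a canonical parameter $\code D\in M^{\mathrm{eq}}$, which an automorphism
fixes if and only if it maps $D$ onto itself. We write $\acl$ for algebraic closure in
$M^{\mathrm{eq}}$, and call $C\subseteq M^{\mathrm{eq}}$ \emph{closed} if it is countable and
$\acl(C)=C$. For a countable set $C$, let $G_C$ be the group of automorphisms that fix $C$ pointwise.
We use three facts.
\begin{itemize}
\item An element lies in $\acl(C)$ if and only if its $G_C$-orbit is finite.
\item For closed $C$, a definable set $D$ is definable over $C$ if and only if $\code D\in C$.
\item The orbit $G_Ca$ is the intersection of the $C$-definable sets that contain $a$.
\end{itemize}

\section{Tree Rules}\label{sec:rules}

Every bipartite graph in this section, including every tree, comes with a proper coloring
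$\side:V\to\{0,1\}$.

\begin{definition}[Tree rule]
A map $\eps:\{0,1\}\times\{0,1,2,\dots\}\to\Sigma$ has \emph{radius} $r\ge1$ if
$\eps(i,m+2)=\eps(i,m)$ whenever $m\ge r$. Such a map is a \emph{tree rule} if $\eps(i,m)$ is a loop
color exactly when $m=0$, and
\[
\eps(0,1)\ne\eps(0,3)=\eps(0,5)=\eps(0,7)=\cdots .
\]
For a bipartite graph $\Gamma$, let $\Gamma^\eps$ be the structure on $V(\Gamma)$ with
\[
\chi(s,t)=\eps\bigl(\side(s),\dist_\Gamma(s,t)\bigr).
\]
For $s,t$ in different components, use any $m\ge r$ with the parity of $\side(s)+\side(t)$ in place
of the distance. A class \emph{admits} $\eps$ if it contains $T^\eps$ for every finite tree $T$.
\end{definition}

\begin{example}
There are tree rules that map $T$ to $T$ itself, to its bipartite complement, and to its square. The
colors within a side matter. To see this, root $T$ at a new pendant vertex and identify each vertex
of $T$ with the edge to its parent. Between the two sides, the resulting line graph has exactly the
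edges of $T$. Within a side it joins siblings but not grandparents to grandchildren, so it is not
given by a tree rule.
\end{example}

\begin{lemma}\label{lem:wrap}
Let $\cF$ be $k$-local, with $k\ge2$, and let $\eps$ be a tree rule of radius $r$. Suppose that
$T^\eps\in\cF$ for all trees $T$ with at most $3k^2r$ vertices. Then $\Gamma^\eps\in\cF$ for every
bipartite graph $\Gamma$ of girth greater than $k^2r$. In particular, $\cF$ admits $\eps$.
\end{lemma}

\begin{proof}
Let $S$ be a set of at most $k$ vertices of $\Gamma$. For each pair in $S$ at distance less than $r$,
choose a shortest path. Together with $S$, these paths form a subgraph with fewer than $k^2r$ edges,
which is therefore a forest. Link its components by new paths of length $r$ or $r+1$, as the sides
require, to obtain a tree $T$ with at most $3k^2r$ vertices.

Two vertices of $S$ at distance less than $r$ in $\Gamma$ have the same distance in $T$. All other
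pairs in $S$ have distance at least $r$ in both graphs, and the parity is determined by their sides.
So $\Gamma^\eps[S]=T^\eps[S]\in\cF$. As $\cF$ is $k$-local, $\Gamma^\eps\in\cF$.
\end{proof}

\begin{proposition}\label{prop:count}
If a finitely defined class $\cF$ admits a tree rule, then $|\cF_n|\ge2^{n^{1+c}}$ for some $c>0$ and
all large $n$.
\end{proposition}

\begin{proof}
Take $k$ and $r$ as in Lemma~\ref{lem:wrap}, and let $g=k^2r$. By the deletion method \cite{Erd59},
for large $n$ there is a bipartite graph on $[n]$ with girth greater than $g$ and at least
$n^{1+1/g}$ edges. Each of its spanning subgraphs $\Gamma$ satisfies $\Gamma^\eps\in\cF_n$. These
structures are distinct: a vertex $s$ of side $0$ is adjacent in $\Gamma$ to a vertex $t$ of side $1$
if and only if $\chi(s,t)=\eps(0,1)$.
\end{proof}

\section{The Structure Theorem}\label{sec:structure}

\begin{theorem}\label{thm:structure}
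Let $\cF$ be a stable hereditary class with dimension bound $d$. Then $\cF$ admits a tree rule of
radius $d$, or $\cF$ has a constant-size equality-based labeling scheme with a polynomial-time
encoder.
\end{theorem}

Both outcomes can hold at once, as they do for forests. Until Section~\ref{sec:finite}, we fix $\cF$,
$d$, and a monster model $M$ of $\Th(\cF)$. Ladders and dimension have finite witnesses, so $M$ has no
infinite ladder and satisfies the dimension bound $d$.

\subsection{Limits and Projections}\label{sec:proj}

Let $\row(x)=\chi(x,\cdot)$ and $\col(y)=\chi(\cdot,y)$. Let $\cX$ and $\cY$ be the closures of the
set of rows and of the set of columns in the compact product space $\Sigma^M$. An automorphism $g$
acts on both as a homeomorphism, by $(gp)(z)=p(g^{-1}z)$. Thus $g\row(x)=\row(gx)$, and likewise for
columns.

We write $\rk$ for Cantor--Bendixson rank. Every point has rank at least $0$, and a point has rank at
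least $j+1$ if it is a limit of other points of rank at least $j$.

\begin{lemma}\label{lem:limits}
\begin{enumerate}
\item Every point of $\cX$ or $\cY$ has rank at most $d$.
\item Every point of $\cX$ or $\cY$ is a definable function $M\to\Sigma$.
\item There is an automorphism-invariant pairing $\langle\cdot,\cdot\rangle:\cX\times\cY\to\Sigma$,
continuous in each argument, with $\langle p,\col(y)\rangle=p(y)$ and
$\langle\row(x),q\rangle=q(x)$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $p\in\cX$ and finite $Z\subseteq M$, let $D(p,Z)$ be the nonempty set of $x$ whose row agrees
with $p$ on $Z$. We prove (1) and (2) for $\cX$; the case of $\cY$ is symmetric.

(1) We show by induction on $j$ that $\rk p\ge j$ implies $\dim D(p,Z)\ge j$ for all $Z$. If
$\rk p\ge j+1$, then some $p'\ne p$ of rank at least $j$ agrees with $p$ on $Z$. Choose $z$ with
$p(z)\ne p'(z)$. Both $D(p,Z\cup\{z\})$ and $D(p',Z\cup\{z\})$ have dimension at least $j$, so
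$\dim D(p,Z)\ge j+1$.

(2) Choose $Z$ so that $D=D(p,Z)$ has the least possible dimension. Then for every $z$, the color
$p(z)$ is the unique $\sigma$ with $\dim D[z,\sigma]=\dim D$. This is a first-order condition with
parameters in $Z$.

(3) Given $p\in\cX$ and $q\in\cY$, choose ultrafilters $U,W$ on $M$ with $p=\lim_U\row$ and
$q=\lim_W\col$. Let $\sigma=\lim_Uq$ and $\tau=\lim_Wp$, and suppose that $\sigma\ne\tau$. Choose
$x_1,y_1,x_2,y_2,\dots$ in turn so that
\begin{align*}
q(x_n)&=\sigma, & \chi(x_n,y_m)&=p(y_m)=\tau \quad\text{for } m<n,\\
p(y_n)&=\tau, & \chi(x_m,y_n)&=q(x_m)=\sigma \quad\text{for } m\le n.
\end{align*}
The first line holds for $U$-almost all $x_n$, and the second for $W$-almost all $y_n$. This gives an
infinite ladder, so in fact $\sigma=\tau$.

Since $\sigma$ does not depend on $W$, and $\tau$ does not depend on $U$, their common value depends
only on $p$ and $q$. Call it $\langle p,q\rangle$. For fixed $p$, the map $W\mapsto\lim_Wp$ is
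continuous on the compact space of ultrafilters. It factors through $W\mapsto\lim_W\col$, which is a
continuous surjection onto $\cY$ and hence a quotient map. So $\langle p,\cdot\rangle$ is continuous,
and symmetrically so is $\langle\cdot,q\rangle$. The remaining properties are immediate.
\end{proof}

By part (2), each point $p$ has a canonical parameter $\code p$, namely the tuple of canonical
parameters of its fibers. For closed $C$, the point $p$ is fixed by $G_C$ if and only if
$\code p\in C$, and this holds as soon as its $G_C$-orbit is finite.

\begin{lemma}[Projections]\label{lem:proj}
Let $C$ be closed. For every $p$ in $\cX$ or $\cY$, the closure of the orbit $G_Cp$ contains exactly
one point fixed by $G_C$. Denote this point by $\pi_Cp$. Then:
\begin{enumerate}
\item $\langle\pi_Cp,q\rangle=\langle p,\pi_Cq\rangle$ for all $p\in\cX$ and $q\in\cY$;
\item $\pi_C\pi_{C'}=\pi_C$ for every closed $C'\supseteq C$;
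\item either $\pi_Cp=p$ or $\rk(\pi_Cp)>\rk p$;
\item there is an ultrafilter $U_C$ on $G_C$ such that $\lim_{g\to U_C}gp=\pi_Cp$ for all $p$ in
$\cX$ and $\cY$.
\end{enumerate}
\end{lemma}

\begin{proof}
The points of largest rank in the orbit closure form a closed discrete set, which is therefore
finite. It is also $G_C$-invariant. So each of its points has a finite orbit and is fixed.

Now let $p\in\cX$ and $q\in\cY$, and let $p^*,q^*$ be any fixed points in their orbit closures. For
$g\in G_C$ we have $\langle p^*,gq\rangle=\langle g^{-1}p^*,q\rangle=\langle p^*,q\rangle$. By
continuity, $\langle p^*,q^*\rangle=\langle p^*,q\rangle$. In the same way,
$\langle p^*,q^*\rangle=\langle p,q^*\rangle$. Hence
\[
\langle p^*,q\rangle=\langle p,q^*\rangle .
\]
Taking $q=\col(y)$ shows that $p^*(y)$ does not depend on the choice of $p^*$. Symmetrically, $q^*$
is unique. This proves uniqueness and (1).

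By uniqueness, $\pi_C$ is constant on the closure of $G_Cp$. This closure contains $\pi_{C'}p$, which
gives (2). If $p$ is not fixed, then no point of its orbit is fixed. So $\pi_Cp$ is a limit of other
points that all have rank $\rk p$, which gives (3).

For (4), take finitely many points $p_1,\dots,p_t$. By compactness, the closure of the orbit of the
tuple $(p_1,\dots,p_t)$ contains a tuple whose first coordinate is $\pi_Cp_1$. Its other coordinates
stay in their own orbit closures, so their projections are unchanged. Repeat with this tuple and its
second coordinate, and so on; a coordinate that is already fixed stays fixed. We find that
$(\pi_Cp_1,\dots,\pi_Cp_t)$ lies in the closure of the orbit of $(p_1,\dots,p_t)$. So the sets
$\{g\in G_C:gp\in O\}$, for $p$ a point and $O$ a neighborhood of $\pi_Cp$, have the finite
intersection property. Let $U_C$ contain them all.
\end{proof}

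\begin{definition}[Predictable pair]
A pair $(a,b)\in M^2$ is \emph{predictable} if
\[
\chi(a,b)=\bigl(\pi_C\row(a)\bigr)(b),\qquad\text{where } C=\acl(a)\cap\acl(b).
\]
\end{definition}

\subsection{An Unpredictable Pair Gives a Tree Rule}

Fix $a_0,a_1\in M$. Subscripts of $a$, $C$, and $\pi$ are read modulo $2$ in this subsection. Let
$C_i=\acl(a_i)$, $C=C_0\cap C_1$, and $\pi_i=\pi_{C_i}$. For $i\in\{0,1\}$ define
\[
p_{i,0}=\row(a_i),\qquad p_{i,m}=\pi_{i+m}\,p_{i,m-1},\qquad \eps(i,m)=p_{i,m}(a_{i+m}).
\]
The point $p_{i,m}$ is fixed by $\pi_{i+m}$ for every $m\ge0$, and $\col(a_j)$ is fixed by $\pi_j$.
By Lemma~\ref{lem:proj}(1),
\begin{equation}\label{eq:first}
\eps(0,1)=\langle\pi_1\row(a_0),\col(a_1)\rangle=\langle\row(a_0),\col(a_1)\rangle=\chi(a_0,a_1).
\end{equation}

\begin{lemma}\label{lem:stop}
We have $p_{i,m}=\pi_C\row(a_i)$ for all $m\ge d$. In particular, $\eps$ has radius $d$.
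\end{lemma}

\begin{proof}
If $p_{i,m}=p_{i,m-1}$, then this point is fixed by both $\pi_0$ and $\pi_1$, and the sequence is
constant from there on. Otherwise the rank increases, which can happen at most $d$ times. So
$p_{i,d}$ is fixed by both projections, and its canonical parameter lies in $C_0\cap C_1=C$. By
Lemma~\ref{lem:proj}(2), $p_{i,d}=\pi_Cp_{i,d}=\pi_Cp_{i,0}$.
\end{proof}

\begin{lemma}\label{lem:tree}
For every finite tree $T$ there is a map $f:V(T)\to M$ such that
\[
\chi(f(s),f(t))=\eps\bigl(\side(s),\dist_T(s,t)\bigr)\qquad\text{for all } s,t\in V(T).
\]
\end{lemma}

\begin{proof}
Root $T$ arbitrarily. For each non-root vertex $v$ whose parent has side $j$, let $g_v$ be a variable
ranging over $G_{C_j}$. If $v_0,v_1,\dots,v_h=v$ is the path from the root to $v$, put
\[
f(v)=g_{v_1}g_{v_2}\cdots g_{v_h}\,a_{\side(v)} .
\]
Consider the table $\bigl(\chi(f(s),f(t))\bigr)_{s,t}$ as a function of the variables. Take its limit
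in each variable along the corresponding ultrafilter $U_{C_j}$, one variable at a time, starting with
the deepest vertices. The table has finitely many possible values, so this iterated limit is attained
by some choice of the variables. It remains to compute the limit.

Fix $s$ and $t$, with $i=\side(s)$. Let $s_0,\dots,s_\alpha=s$ and $t_0,\dots,t_\beta=t$ be the paths
down from their lowest common ancestor $s_0=t_0$. Then $\side(s_j)=i+\alpha-j$ and
$\side(t_j)=i+\alpha+j$ modulo $2$. By invariance, the common initial automorphisms cancel:
\[
\chi(f(s),f(t))=\bigl\langle\, g_{s_1}\cdots g_{s_\alpha}\row(a_i),\ \
g_{t_1}\cdots g_{t_\beta}\col(a_{i+\alpha+\beta})\,\bigr\rangle .
\]
In each argument, the limits are taken from the innermost variable outwards. Automorphisms act
continuously, and the pairing is continuous in each argument. So by Lemma~\ref{lem:proj}(4), each
limit replaces one variable by the corresponding projection. The result is
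\[
\bigl\langle\, p_{i,\alpha},\ \
\pi_{i+\alpha}\,\pi_{i+\alpha+1}\cdots\pi_{i+\alpha+\beta}\col(a_{i+\alpha+\beta})\,\bigr\rangle ,
\]
where we have inserted the last projection, which fixes the column. Move all the projections to the
left argument by Lemma~\ref{lem:proj}(1). Since $\pi_{i+\alpha}$ fixes $p_{i,\alpha}$, we obtain
\[
\langle p_{i,\alpha+\beta},\col(a_{i+\alpha+\beta})\rangle=\eps(i,\alpha+\beta).\qedhere
\]
\end{proof}

The root was used only to construct $f$. By the self-adjointness of the projections, it has
disappeared from the answer.

\begin{proposition}\label{prop:rule}
If $M$ has an unpredictable pair, then $\cF$ admits a tree rule of radius $d$.
\end{proposition}

\begin{proof}
Let $(a_0,a_1)$ be unpredictable, and let $\tau=(\pi_C\row(a_0))(a_1)$. By \eqref{eq:first} and
Lemma~\ref{lem:stop}, $\eps(0,1)\ne\tau$, while $\eps(0,m)=\tau$ for all odd $m\ge d$. Let $m_0$ be
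the largest odd number with $\eps(0,m_0)\ne\tau$, and put $\eps'(i,m)=\eps(i,m_0m)$. Then $\eps'$ has
radius $d$, and
\[
\eps'(0,1)\ne\tau=\eps'(0,3)=\eps'(0,5)=\cdots .
\]
Replacing every edge of a tree by a path of length $m_0$ preserves the sides of the original
vertices. So Lemma~\ref{lem:tree} also holds for $\eps'$.

Clearly $\eps'(i,0)$ is a loop color. Suppose that $\eps'(i,m)$ is a loop color for some $m\ge1$. Take
a tree with a vertex $s$ of side $i$, two distinct vertices $t,t'$ at distance $m$ from $s$, and a new
leaf $z$ attached to $t$. Then $f(t)=f(s)=f(t')$. But $z$ has distance $1$ from $t$ and odd distance
at least $3$ from $t'$. If $z$ has side $0$, this gives $\chi(f(z),f(t))\ne\chi(f(z),f(t'))$. If $z$
has side $1$, it gives $\chi(f(t),f(z))\ne\chi(f(t'),f(z))$. Both contradict $f(t)=f(t')$.

Thus $\eps'$ is a tree rule. Distinct vertices of a tree $T$ receive pair colors, so $f$ is injective
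and embeds $T^{\eps'}$ in $M$. Hence $T^{\eps'}\in\cF$.
\end{proof}

\subsection{Predictable Pairs Give Short Lists}

We first restate predictability in terms of dimension, which is a first-order notion.

\begin{lemma}\label{lem:drop}
Let $(a,b)$ be predictable, and let $C=\acl(a)\cap\acl(b)$. For every $C$-definable set $D\ni a$,
there is a $C$-definable set $D'\ni a$ with
\[
\dim D'\le\dim D[b,\chi(a,b)] .
\]
\end{lemma}

\begin{proof}
Let $K=G_Ca\subseteq D$ and $j=\dim K$. The set $K$ is the intersection of the countably many
$C$-definable sets that contain $a$, and this family is closed under finite intersections. If all of
them had dimension at least $j+1$, then by saturation so would $K$. So one of them, $D'$, has
dimension $j$.

Let $x_1,\dots,x_t\in K$, together with some test vertices, witness that $\dim K\ge j$. Each $x_l$ is
in the orbit of $a$, so $\pi_C\row(x_l)=\pi_C\row(a)$. By Lemma~\ref{lem:proj}(4) and
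predictability, there is a single $g\in G_C$ with
\[
\chi(gx_l,b)=\bigl(\pi_C\row(a)\bigr)(b)=\chi(a,b)\qquad\text{for all } l.
\]
The image of the witness under $g$ shows that $\dim D[b,\chi(a,b)]\ge j$.
\end{proof}

\begin{definition}[List]
A \emph{list} $L$ is a finite set of pairs of parameter-free formulas
$(\lambda(x,\bar z),\theta(w,\bar z))$. In any structure, it assigns to a vertex $x$ the family
$L(x)$ of all sets $\{w:\theta(w,\bar z)\}$, taken over the pairs in $L$ and the tuples $\bar z$ that
satisfy $\lambda(x,\bar z)$. The list is \emph{bounded} if for some $N$ we have $|L(x)|\le N$ for all
$x$.

The \emph{candidates} at a pair $(x,y)$ are the sets $D\in L(x)\cap L(y)$ with $x\in D$. The list
\emph{errs} at $(x,y)$ if there is no candidate, or if some candidate $D$ of least dimension satisfies
\[
\dim D[y,\chi(x,y)]<\dim D .
\]
\end{definition}

All dimensions are at most $d$, so ``$L$ errs at $(x,y)$'' is a first-order formula. A finite union
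of bounded lists is bounded.

If $L$ is bounded in $M$ and $D\in L(a)$, then $D$ has a finite orbit over $a$, so
$\code D\in\acl(a)$. Conversely, suppose that $\code D\in\acl(a)$. Then $\code D$ is one of finitely
many solutions, say $N$, of a formula $\psi(a,\cdot)$. Let $L(x)$ consist of the sets coded by the
solutions of $\psi(x,\cdot)$ if there are at most $N$ solutions, and let it be empty otherwise. This
is a bounded list with $D\in L(a)$.

\begin{proposition}\label{prop:list}
If every pair in $M$ is predictable, then some bounded list never errs in $M$.
\end{proposition}

\begin{proof}
For $i=d,d-1,\dots,-1$ we construct a bounded list $L$, with $M\in L(x)$ for all $x$, such that
\begin{center}
$(*_i)$\qquad wherever $L$ errs, there is a candidate of dimension at most $i$.
\end{center}
Candidates are nonempty, so $(*_{-1})$ says that $L$ never errs. For $i=d$, take $L(x)=\{M\}$.

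Suppose that $L$ satisfies $(*_i)$ for some $i\ge0$, and that it errs at $(a,b)$. Then some candidate
$D$ has $\dim D[b,\chi(a,b)]<\dim D\le i$. Since $D\in L(a)\cap L(b)$, it is definable over
$\acl(a)\cap\acl(b)$. Lemma~\ref{lem:drop} gives a set $D'\ni a$ with $\dim D'\le i-1$ and
$\code{D'}\in\acl(a)\cap\acl(b)$. Hence there is a bounded list $L_{a,b}$ that has $D'$ as a candidate
at $(a,b)$. Restrict $L_{a,b}$ so that it contains only sets of dimension at most $i-1$.

The pairs at which $L_{a,b}$ has a candidate form a set that is definable without parameters. These
sets cover the definable set of pairs at which $L$ errs. By saturation, finitely many of them already
cover it. Let $L'$ be the union of $L$ with the corresponding lists $L_{a,b}$.

Suppose that $L'$ has no candidate of dimension at most $i-1$ at $(x,y)$. Then $(x,y)$ is not
covered, so $L$ does not err there. Moreover, the candidates of $L'$ at $(x,y)$ are exactly those of
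$L$, because all the added sets have dimension at most $i-1$. So $L'$ does not err at $(x,y)$. This
proves $(*_{i-1})$ for $L'$.
\end{proof}

\subsection{From Lists to Labels}\label{sec:finite}

\begin{proof}[Proof of Theorem~\ref{thm:structure}]
Assume that $\cF$ admits no tree rule of radius $d$. For a list $L$ and a number $N$, let
$\Phi_{L,N}$ be the sentence ``$|L(x)|\le N$ for all $x$, and $L$ never errs''.

Every model of $\Th(\cF)$ satisfies one of these sentences. For an infinite model, pass to a monster
elementary extension and apply Propositions~\ref{prop:rule} and~\ref{prop:list}. For a finite model,
let $L(x)$ consist of all singletons. By the compactness theorem, there are finitely many sentences
$\Phi_{L_1,N_1},\dots,\Phi_{L_t,N_t}$ such that every model satisfies one of them. Let
$N=\max_jN_j$.

Given a structure in $\cF$, the encoder finds a sentence $\Phi_{L_j,N_j}$ that holds in it, and gives
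a distinct integer name to each set that occurs in some $L_j(v)$. For each of the at most $N$ sets
$D\in L_j(v)$, the label of $v$ contains the name of $D$ as a code, together with $O(1)$ bits that
record:
\begin{itemize}
\item the dimension of $D$, and whether $v\in D$;
\item the color $\sigma$ with $\dim D[v,\sigma]=\dim D$, if there is one.
\end{itemize}
From the labels of $x$ and $y$, the decoder finds the candidates at $(x,y)$ by comparing codes. It
picks one of least dimension, and outputs the color that $y$ has stored for it. Since $L_j$ does not
err, this color is $\chi(x,y)$.

The encoder only evaluates fixed first-order formulas, so it runs in polynomial time.
\end{proof}

\section{Question A. Stability and Speed Suffice}\label{sec:A}

\begin{proof}[Proof of Theorem~\ref{thm:gap}]
If $\cF$ admits no tree rule, then Theorem~\ref{thm:structure} and Fact~\ref{fact:hwz} give the first
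outcome. Otherwise $|\cF_n|\ge2^{n^{1+c}}$ for large $n$, by Proposition~\ref{prop:count}. By
Fact~\ref{fact:hwz}(3), labels then need at least $n^c$ bits, and a protocol of cost $t$ satisfies
$2^t\log n=\Omega(n^c)$. Hence $t=\Omega(\log n)$, which is matched by sending a vertex. The two
bounds on the speed are incompatible, so only one outcome holds.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The implications $(3)\Rightarrow(1)\Rightarrow(2)$ are in Fact~\ref{fact:hwz}, and
$(2)\Rightarrow(3)$ follows from Theorem~\ref{thm:gap}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:sub}]
Stability is necessary by Fact~\ref{fact:hwz}(4). Conversely, suppose that the subclass has no ladder
of length $\ell$. The members of $\cF$ with no such ladder form a stable, finitely defined class that
contains it. The speed of this class rules out the second outcome of Theorem~\ref{thm:gap}.
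\end{proof}

\section{Question B. Equality is Complete for Finitely Defined Problems}\label{sec:B}

A \emph{recoloring} is a map $\phi:\Sigma'\to\Sigma$ that sends loop colors to loop colors and pair
colors to pair colors. It turns a structure $(V,\chi')$ into $(V,\phi\circ\chi')$, and a class $\cK$
into a class $\phi(\cK)$.

\begin{theorem}\label{thm:recolor}
A hereditary class $\cF$ is equality-based if and only if $\cF\subseteq\phi(\cK)$ for some recoloring
$\phi$ and some finitely defined class $\cK$ of constant cost.
\end{theorem}

\begin{proof}
If $\cK$ is finitely defined and has constant cost, then it is equality-based by
Theorem~\ref{thm:main}. Applying $\phi$ to the output of its decoder gives a scheme for $\cF$.

Conversely, let $\cF$ have a scheme with $s$ bits and $t$ codes per vertex. Given any assignment of
$s$ bits and $t$ codes to the elements of a finite set $V$, color the pair $(x,y)$ with the following
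data: whether $x=y$, the bits of $x$ and of $y$, and the $t\times t$ table of equalities between
their codes. Let $\cK$ be the class of all structures obtained in this way. It is equality-based, and
so has constant cost. The decoder of $\cF$ defines a recoloring $\phi$ with $\cF\subseteq\phi(\cK)$;
on colors that never arise from members of $\cF$, choose $\phi$ arbitrarily.

It remains to check that $\cK$ is $3$-local. Suppose that all substructures of $(V,\chi')$ on at most
three vertices lie in $\cK$. Then the colors assign the same bits to a vertex in every pair that
contains it. The tables define a relation on $V\times[t]$ that is reflexive, symmetric, and
transitive, since each of these conditions involves at most three vertices. Naming its equivalence
classes by integers gives the codes.
\end{proof}

For example, the induced subgraphs of hypercubes have constant cost but are not equality-based
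\cite{HWZ25,HHH23}. So however their pairs are annotated with finitely many colors, every finitely
defined class that contains the annotated structures is unstable or has speed
$2^{n^{1+\Omega(1)}}$.

\section{Question C. Reading the Answer from the Forbidden Graphs}\label{sec:C}

\subsection{An Algorithm}

\begin{proof}[Proof of Theorem~\ref{thm:alg}]
Let $k\ge3$ bound the size of the forbidden structures, so that $\cF$ is $k$-local.

\emph{Step 1: test stability.} Call a ladder \emph{uniform} if the colors among $a_i,b_i,a_j,b_j$ are
the same for all $i<j$. If $\cF$ is unstable, then by Ramsey's theorem it contains a uniform ladder of
length $k$.

Conversely, suppose that $\cF$ contains such a ladder. In any ladder the $a_i$ are distinct and the
$b_j$ are distinct. Also $a_i\neq b_j$ for $i\ne j$, since otherwise uniformity would give $b_2=b_3$
or $a_2=a_3$. So we may use the same colors for all $i<j$ in a ladder of any length. Any $k$ vertices
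of this longer ladder involve at most $k$ indices, so they induce a substructure of the original one.
Hence the longer ladder lies in $\cF$, and $\cF$ is unstable.

Stability can therefore be tested on structures with at most $2k$ vertices. If $\cF$ is unstable,
answer ``no''.

\emph{Step 2: find a dimension bound.} For $d=1,2,\dots$, check whether some member of $\cF$ with at
most $2^{d+2}$ vertices, or its transpose, has dimension at least $d+1$. Stop at the first $d$ for
which none does. By Fact~\ref{fact:dim} this terminates, and $d$ is a dimension bound.

\emph{Step 3: test the tree rules.} There are finitely many tree rules of radius $d$. By
Lemma~\ref{lem:wrap}, we can test whether $\cF$ admits one by checking the trees with at most $3k^2d$
vertices. If it admits one, answer ``no'', which is correct by Proposition~\ref{prop:count} and
Fact~\ref{fact:hwz}(4). Otherwise answer ``yes'', which is correct by Theorem~\ref{thm:structure}.
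\end{proof}

\subsection{Bipartite Graphs}

\begin{proof}[Proof of Theorem~\ref{thm:bip}]
Let $\cF$ be the class of $\cH$-free bipartite graphs. If $\cH$ contains no chain graph, then $\cF$
contains all chain graphs and is unstable. If $\cH$ contains no forest, then $\cF$ contains all
bipartite graphs of sufficiently large girth, so its speed is $2^{n^{1+\Omega(1)}}$. If $\cH$ contains
no bipartite complement of a forest, the same holds for the bipartite complements of those graphs. In
each case $\cF$ has no constant-size PUG.

Now suppose that $\cH$ contains graphs of all three kinds. A long ladder in a bipartite graph contains
a large half-graph, and every chain graph is an induced subgraph of a half-graph. So $\cF$ is stable.

Suppose that $\cF$ admits a tree rule $\eps$. One of $\eps(0,1)$ and $\eps(0,3)$ is ``edge'' and the
other is ``non-edge''. All vertices on one side of a tree $T$ have the same loop color in $T^\eps$,
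so the two sides of $T$ are the two parts of $T^\eps$. Therefore either $T^\eps=T$ for all $T$, or
$T^\eps$ is the bipartite complement of $T$ for all $T$. Every colored forest is an induced subgraph
of a tree, so both cases contradict the choice of $\cH$. By Theorem~\ref{thm:structure}, $\cF$ is
equality-based, and hence has a constant-size PUG.
\end{proof}

\end{document}
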